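\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\renewcommand{\proofname}{\normalfont\scshape Proof}
\newcommand{\Sch}{\operatorname{Sch}}
\newcommand{\Bip}{\operatorname{Bip}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sP}{\#\mathsf P}

\begin{document}

\title{\bf Jordan cells and the counting of Schnyder woods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schnyder woods and bipolar orientations are two basic structures carried by planar graphs. Felsner and Zickfeld left open the complexity of counting them on a given graph. Both problems are shown here to be $\sP$-complete, the first one already for $4$-connected triangulations. The starting point is an exact formula: a plane triangulation $T$ with $n$ vertices has $\frac12(-1)^{n-1}P'(T,2)$ Schnyder woods, where $P(T,Q)$ is its chromatic polynomial. It follows from the map between loop and XXZ states at the loop weight $\sqrt2$. The reductions then rest on a three-dimensional transfer matrix that has a Jordan cell at $Q=2$ and another at $Q=1$. The first cell turns Schnyder woods into bipolar orientations, and the second allows bipolar orientations to count independent sets.

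\medskip

\noindent Keywords: Schnyder woods, bipolar orientations, chromatic polynomial, loop models, Jordan cells, counting complexity.
\end{abstract}

\tableofcontents

\section{Introduction}

Schnyder showed that the inner edges of any plane triangulation can be split into three trees that cross in a prescribed way. He used these \emph{woods} to characterize planar graphs and to draw them on small grids \cite{Schnyder1,Schnyder2}. Bipolar orientations, the acyclic orientations with one source and one sink, play a similar role for $2$-connected graphs \cite{FOR}. Both structures can be encoded as orientations of a plane graph with prescribed outdegrees, and so can spanning trees, bipartite dimer coverings and ice configurations \cite{Felsner}. Their sums over all maps of a given size are well understood, from product formulas \cite{Bonichon} to scaling limits \cite{KMSW,LSW}.

Less is known about their number on a single graph. Felsner and Zickfeld \cite{FZ} bounded these numbers and proved $\sP$-completeness for several other prescriptions of the outdegrees. They left open the complexity of counting Schnyder woods and planar bipolar orientations. The neighbouring problems point in both directions. Spanning trees and planar dimer coverings are counted by determinants. Counting Eulerian orientations is $\sP$-complete on planar graphs \cite{Creed}, even on $4$-regular ones \cite{GW}, and the planar six-vertex model has now been classified for all weights \cite{CFS}. These hardness results do not cover Schnyder woods, for which every face must be a triangle and every inner outdegree must be three. To our knowledge, both questions have remained open.

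The chromatic polynomial $P(G,Q)$ offers a second approach. Greene and Zaslavsky \cite{GZ} proved that $|P'(G,1)|$ counts bipolar orientations, and Annan \cite{Annan} that this number is $\sP$-hard to compute when $G$ need not be planar. For planar graphs, Vertigan's classification of the evaluations of the Tutte polynomial \cite{Vertigan} gives hardness at every point of the chromatic line except $Q=1$ and $Q=2$. At these two points the evaluation is trivial, and the classification says nothing about the derivative.

In the loop description of the chromatic polynomial, closed loops have weight $\beta$ with $\beta^2=Q$, and both exceptional points correspond to roots of unity. We take our guiding idea from the work of Morin-Duchesne and Saint-Aubin \cite{MSA} on loop models at such points. They carry link states to XXZ states by an intertwiner, of a type introduced by Martin and Saleur \cite{MartinSaleur}, and recover what degenerates at the critical point from the next order of an expansion around it. They also read Jordan cells between sectors from the poles of an eigenvector. Their goal was to exhibit these cells. Here the cells become a tool: they give access to local weights that no graph has, but whose effect can be computed from actual graphs.

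Our main results are theorems \ref{thm:identity} and \ref{thm:hard}. The first states that $\frac12|P'(T,2)|$ is the number of Schnyder woods of $T$. The second establishes the $\sP$-completeness of both counting problems. They are linked by a reciprocity formula, proposition \ref{prop:recip}. Along the way we use the height representation of Baxter, Kelland and Wu \cite{BKW}, and two methods due to Valiant, polynomial interpolation \cite{Valiant1} and holographic changes of basis \cite{Valiant2}.

Section \ref{sec:tools} defines the objects and computes the two Jordan cells. Section \ref{sec:two} treats the point $Q=2$ and section \ref{sec:one} the point $Q=1$. Two proofs that adapt known arguments are given in the appendices.

\section{Orientations, colourings and the transfer matrix of a fan}\label{sec:tools}

This section fixes the notation, states the results that we borrow and introduces the transfer matrix used in both reductions. A prime denotes the derivative with respect to $Q$. All reductions are polynomial-time Turing reductions.

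\subsection{Schnyder woods and bipolar orientations}

A \emph{triangulation} is a simple plane graph all of whose faces are triangles. If it has $n=N+3$ vertices, then it has $N$ inner vertices, $3N$ inner edges and $2N+1$ inner faces. A \emph{$3$-orientation} is an orientation of the inner edges in which each inner vertex has outdegree $3$. The outer vertices then have outdegree $0$. Forgetting the colours of the three trees is a bijection from Schnyder woods to $3$-orientations \cite{FO}, and the reader may take the latter as the definition. Their number is denoted by $\Sch(T)$.

Let $G=(V,E)$ be a connected loopless graph with a distinguished edge $st$. A \emph{bipolar orientation} is an acyclic orientation whose only source is $s$ and whose only sink is $t$. Their number $\Bip(G)$ does not depend on the chosen edge, because \cite{GZ}
\begin{equation}\label{eq:GZ}
P'(G,1)=(-1)^{|V|}\Bip(G).
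\end{equation}
If $|V|\ge3$, then $\Bip(G)>0$ if and only if $G$ is $2$-connected \cite{FOR}. We shall also need Whitney's expansion
\begin{equation}\label{eq:whitney}
P(G,Q)=\sum_{A\subseteq E}(-1)^{|A|}Q^{\kappa(A)},
\end{equation}
where $\kappa(A)$ is the number of components of $(V,A)$.

The source of hardness is the following result of Xia, Zhang and Zhao \cite{XZZ}. They state it for vertex covers, which are the complements of independent sets.

\begin{Theorem}\label{thm:XZZ}
Counting the independent sets of a $3$-regular bipartite planar graph is $\sP$-complete.
\end{Theorem}

\subsection{Weighted graphs near a critical point}

A \emph{weight} on a set of vertices, called its terminals, is a function of the partition of the terminals into colour classes. Its values are polynomials in $Q$ with rational coefficients. The basic example is $\delta_{ab}$, equal to $1$ if $a$ and $b$ have the same colour and to $0$ otherwise. A loopless graph with weights $w_1,\dots,w_r$ has the partition function
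\begin{equation}\label{eq:Z}
Z(Q)=\sum_{\pi}Q(Q-1)\cdots(Q-|\pi|+1)\prod_{j=1}^r w_j(\pi;Q),
\end{equation}
where $\pi$ runs over the partitions of the vertices into independent sets and $|\pi|$ is the number of blocks. For a positive integer $Q$, this is the sum of $\prod_jw_j$ over proper $Q$-colourings.

Summing over the colours of some of the vertices produces a new weight on the remaining ones. Identities between such weights are polynomial in $Q$, so they may be checked by counting colours for large integers $Q$. The value of the new weight at a point $Q_c$ depends only on the values of the original weights at $Q_c$.

Let $Z_c(Q)$ be the function obtained from \eqref{eq:Z} by \emph{freezing} the weights, that is, by replacing each $w_j(\pi;Q)$ by $w_j(\pi;Q_c)$.

\begin{Lemma}\label{lem:freeze}
Suppose that the graph has at least one edge. Then $Z'(Q_c)=Z_c'(Q_c)$ in each of the following cases:
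\begin{itemize}
\item[(i)] $Q_c=1$;
\item[(ii)] $Q_c=2$, and at least two of the frozen weights vanish on all proper $2$-colourings.
\end{itemize}
\end{Lemma}

\begin{proof}
Every partition in \eqref{eq:Z} has at least two blocks. If $|\pi|>Q_c$, the falling factorial vanishes at $Q_c$, and the derivative of this term involves only the values of the weights at $Q_c$. This proves (i). In case (ii), the remaining terms have $|\pi|=2$, and they vanish to second order both in $Z$ and in $Z_c$.
\end{proof}

\subsection{The fan transfer matrix and its Jordan cells}

Let $(a,b,c,d)$ be a $4$-cycle that bounds a face. The \emph{fan} of length $k\ge1$ with \emph{poles} $a$ and $c$ is a path with $k$ edges drawn from $b$ to $d$ in this face, each of its $k-1$ new vertices being joined to $a$ and $c$. It cuts the face into triangles. For $k\ge2$, inserting it in a simple graph gives a simple graph.

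Let $F_k$ be the weight on $a,b,c,d$ that counts the extensions of a proper colouring of the cycle to the fan. Such counts on a $4$-cycle go back to Birkhoff and Lewis \cite{BL}; see also \cite{Royle}. We express $F_k$ in the basis
\[
u_0=\delta_{ac},\qquad u_2=1-\delta_{ac},\qquad u_4=\delta_{bd}.
\]
In the language of loop models, the subscripts are the numbers of defects running from the side $abc$ to the side $adc$.

Adding one edge to the path sends a weight $w(b,d)$ to $\sum_p w(b,p)$, where the colour of $p$ differs from those of $a$, $c$ and $d$. There are $Q-2$ such colours if $a$ and $c$ agree, and $Q-3$ if they do not. Moreover $\delta_{bd}$ is sent to $1-\delta_{bd}$. Therefore $F_k=X^ku_4$, where, in the basis $(u_0,u_2,u_4)$,
\[
X=\begin{pmatrix}Q-2&0&1\\0&Q-3&1\\0&0&-1\end{pmatrix}.
\]
For generic $Q$, the eigenvector with eigenvalue $-1$ is
\[
\psi=u_4-\frac{u_0}{Q-1}-\frac{u_2}{Q-2},
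\]
and so
\[
F_k=(-1)^k\psi+\frac{(Q-2)^k}{Q-1}\,u_0+\frac{(Q-3)^k}{Q-2}\,u_2 .
\]
As for the central element studied in \cite{MSA}, each pole of $\psi$ signals a Jordan cell. The cell at $Q=2$ ties the sectors $2$ and $4$, and the one at $Q=1$ ties the sectors $0$ and $4$. Taking the two limits gives, for $k\ge1$,
\begin{align}
(-1)^kF_k\big|_{Q=2}&=(u_4-u_0)-k\,u_2,\label{eq:F2}\\
(-1)^kF_k\big|_{Q=1}&=(u_4+u_2)-2^k\,u_2-k\,u_0.\label{eq:F1}
\end{align}
In each line, the vector in parentheses is the finite part of $\psi$ and is a Jordan partner.

\section{Schnyder woods and the critical point $Q=2$}\label{sec:two}

{\it In this section, $T$ is a triangulation with $n=N+3$ vertices. Products over vertices $v$, edges $uv$ and faces $f$ of $T$ involve the inner ones only.}

\medskip

Woodall proved that the zero of $P(T,Q)$ at $Q=2$ is simple \cite{Woodall}; see also \cite{Jackson}. Schnyder proved that $\Sch(T)>0$. The next theorem shows that these two statements are equivalent.

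\begin{Theorem}\label{thm:identity}
For every triangulation $T$ with $n$ vertices,
\[
P'(T,2)=2\,(-1)^{n-1}\Sch(T).
\]
In particular, $\Sch(T)$ does not depend on the choice of the outer face.
\end{Theorem}

Let
\[
R(T,Q)=\frac{P(T,Q)}{Q(Q-1)(Q-2)}
\]
be the polynomial that counts the extensions of a fixed proper colouring of the outer triangle. The theorem says that $R(T,2)=(-1)^N\Sch(T)$. We first write $R$ as a sum over height functions, for general $Q$. We then show that, at $Q=2$, this sum is a discrete Fourier transform of the set of orientations.

\subsection{From loops to heights}

Let $\beta=q+q^{-1}\neq0$ and $Q=\beta^2$. (The parameter $q$ of \cite{MSA} has the opposite sign.) A \emph{height function} assigns an integer $h_v$ to each vertex, vanishes on the outer vertices, and satisfies $|h_u-h_v|\le1$ on each edge. An edge or a face is \emph{flat} if $h$ is constant on it. We write $e(h)$ for the number of flat inner edges. The heights around a face $f$ are, in some order, $m_f$, $m_f$ and $m_f+\eta_f$, with $\eta_f\in\{0,1,-1\}$. Set
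\[
c_0=q^{-2}-q^2,\qquad c_1=1,\qquad c_{-1}=-1.
\]

\begin{Lemma}\label{lem:heights}
The following identity holds, the sum being over all height functions:
\begin{equation}\label{eq:heights}
c_0\,R(T,\beta^2)=\sum_h\beta^{N-e(h)}\prod_vq^{2h_v}\prod_{uv}q^{-h_u-h_v}\prod_fq^{2m_f}c_{\eta_f}.
\end{equation}
\end{Lemma}

The proof is in appendix \ref{app:heights}. It orients the loops as in \cite{BKW}. On the arcs that end on the outer triangle, this is the passage from link states to XXZ states. The benefit lies in the left-hand side. Closing the outer triangle with colours multiplies $R$ by $Q(Q-1)(Q-2)$, which vanishes at $Q=2$, whereas the factor $c_0$ does not vanish there.

For example, if $T=K_4$, the inner vertex has height $0$, $1$ or $-1$. The three terms add up to $\beta^{-2}c_0^3+\beta q^{-1}-\beta q=c_0(Q-3)$.

\subsection{From heights to orientations}

\begin{proof}[{\normalfont\scshape Proof of theorem \ref{thm:identity}}]
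Take $q=e^{i\pi/4}$, so that $q^2=i$, $\beta=\sqrt2$ and $c_0=-2i$. Fix a height function $h$, and let $\sigma_f=3m_f+\eta_f$ be the sum of the heights around $f$. For $\eta=\pm1$ we have $c_\eta=-i\cdot i^{\eta}$. Since $m_f+\eta_f=\sigma_f-2m_f$, the factor of a face is
\[
q^{2m_f}c_{\eta_f}=-i\,(-1)^{m_f}\,q^{2\sigma_f}\times
\begin{cases}2&\text{if $f$ is flat,}\\ 1&\text{otherwise.}\end{cases}
\]
Three observations give the product of these factors over the $2N+1$ inner faces.

First, if $u,v,w$ are the vertices of $f$, then $m_f\equiv h_uh_v+h_vh_w+h_wh_u\pmod 2$. In the sum over $f$, each inner edge appears twice and the outer edges contribute zero. Hence $\prod_f(-1)^{m_f}=1$.

Second, an inner vertex lies on as many inner faces as inner edges. Hence $\sum_f\sigma_f=\sum_{uv}(h_u+h_v)$.

Third, a flat face has three flat edges and any other face has exactly one. The three outer edges are flat. If $\phi$ is the number of flat inner faces, then $2N+1+2\phi=2e(h)+3$, that is, $\phi=e(h)-N+1$.

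The term of $h$ in \eqref{eq:heights} is therefore
\[
(-i)^{2N+1}\,2^{\,e(h)-N+1}\,2^{(N-e(h))/2}\prod_vi^{h_v}\prod_{uv}q^{h_u+h_v}.
\]
Put $z_v=i^{h_v}$. The sum $z_u+z_v$ equals $2q^{h_u+h_v}$ on a flat edge and $\sqrt2\,q^{h_u+h_v}$ on any other edge. Thus $\prod_{uv}(z_u+z_v)=2^{(3N+e(h))/2}\prod_{uv}q^{h_u+h_v}$, and the dependence on $e(h)$ is absorbed in this product. After division by $c_0=-2i$,
\begin{equation}\label{eq:fourier}
R(T,2)=\frac{(-1)^N}{4^N}\sum_h\ \prod_vz_v\prod_{uv}(z_u+z_v).
\end{equation}

The sum can be extended to all $z\in\{\pm1,\pm i\}^N$, with $z=1$ on the outer vertices. Indeed, a term vanishes if $z_u=-z_v$ on some edge. Otherwise each ratio $z_v/z_u$ along an edge is $i^{\epsilon}$ for a unique $\epsilon\in\{0,1,-1\}$. Around a face, the three increments $\epsilon$ add up to a multiple of $4$ of absolute value at most $3$, that is, to zero. As the disc is simply connected, they are the increments of a unique height function.

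Finally, expand $\prod_{uv}(z_u+z_v)$, and orient an edge away from the vertex whose variable is chosen. An orientation with outdegrees $d_v$ contributes $\prod_vz_v^{d_v+1}$ to the sum in \eqref{eq:fourier}. The average of this monomial over $z$ is $1$ if $d_v\equiv3\pmod4$ for all inner vertices, and $0$ otherwise. The congruences force $d_v\ge3$. There are only $3N$ inner edges, so they hold exactly for the $3$-orientations. Hence $R(T,2)=(-1)^N\Sch(T)$.
\end{proof}

\noindent The last step treats orientations as monomials of a graph polynomial, in the manner of Alon and Tarsi \cite{AT}.

The octahedron gives a first check. It has $R=Q^3-9Q^2+29Q-32$, which equals $-2$ at $Q=2$, and its two $3$-orientations differ by the direction of the inner triangle.

A second check involves all sizes. Let $H_n(Q)$ be the sum of the chromatic polynomials of the rooted loopless planar maps with $n$ vertices and triangular faces. Tutte \cite{Tutte} showed that $H_2=Q(Q-1)$ and
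\[
Q(n+1)(n+2)H_{n+2}=Q(Q-4)(3n-1)(3n-2)H_{n+1}+2\sum_{j=1}^nj(j+1)(3n-3j+1)H_{j+1}H_{n+2-j}.
\]
For $n\ge3$, all these chromatic polynomials vanish at $Q=2$, and those of the maps with a double edge vanish twice. Let $S_n$ be the total number of Schnyder woods on rooted triangulations with $n$ vertices. Differentiating the recurrence and using theorem \ref{thm:identity} gives
\[
(n+1)(n+2)S_{n+2}=4(2n-1)(2n-3)S_{n+1},\qquad n\ge2 .
\]
With $S_3=1$, this produces $1,1,3,14,84,\dots$, and recovers Bonichon's formula \cite{Bonichon}.

\subsection{The Jordan partner and a reciprocity formula}

Let $G=(V,E)$ be a simple $2$-connected plane graph with $m$ edges. Its \emph{radial graph} $G^\diamond$ has the vertices and the faces of $G$ as vertices, a vertex being joined to each face on which it lies. It is simple. Its faces are $4$-cycles $(a,b,c,d)$, one for each edge $ac$ of $G$, where $b$ and $d$ are the faces of $G$ on the two sides of this edge.

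For $k\ge2$, let $T_k(G)$ be obtained by inserting a fan of length $k$ with poles $a$ and $c$ in each face of $G^\diamond$. It is a triangulation with $km+2$ vertices.

It is also $4$-connected. To see this, note that $V$ is an independent set of $T_k(G)$, and that its complement induces a subdivision of the dual of $G$ without triangles. A triangle thus consists of a vertex of $V$ and an edge of the path of some fan. One end of this edge is a new vertex of the fan, so the vertex of $V$ is a pole of that fan. The triangle is therefore a face, and $T_k(G)$ has no separating triangle.

\begin{Proposition}\label{prop:recip}
There is a polynomial $p_G$ of degree at most $m$ such that $\Sch(T_k(G))=p_G(k)$ for all $k\ge2$. Its value at zero is
\[
p_G(0)=2\,(-1)^{|V|-1}\Bip(G).
\]
\end{Proposition}

\begin{proof}
Let $Z_t(Q)$ be the partition function of $G^\diamond$ with the weight $(u_4-u_0)-t\,u_2$ on each face. It is a polynomial in $t$ of degree at most $m$. In a proper $2$-colouring of a $4$-cycle, $u_0=u_4=1$ and $u_2=0$, so these $m\ge3$ weights all vanish on such colourings. Lemma \ref{lem:freeze}(ii) and equation \eqref{eq:F2} then give
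\[
P'(T_k(G),2)=(-1)^{km}Z_k'(2).
\]
By theorem \ref{thm:identity}, the first statement holds with $p_G(t)=-\frac12Z_t'(2)$.

At $t=0$, each face carries the Jordan partner $\delta_{bd}-\delta_{ac}$. Expand the product of these weights, and let $A\subseteq E$ be the set of edges for which $-\delta_{ac}$ is chosen. The colour must then be constant on each component of $(V,A)$, and also on the faces of $G$ that lie in any one face of $(V,A)$. Identify the vertices of $G^\diamond$ accordingly and merge parallel edges. The result is the incidence graph between the components and the faces of the plane graph $(V,A)$, which is a tree. By Euler's formula, $(V,A)$ has $|A|-|V|+\kappa(A)+1$ faces, so this tree has
\[
\ell(A)=2\kappa(A)+|A|-|V|
\]
edges. Consequently
\[
Z_0(Q)=Q\sum_{A\subseteq E}(-1)^{|A|}(Q-1)^{\ell(A)} .
\]
The sums $\sum_A(-1)^{|A|}$ and $\sum_A(-1)^{|A|}|A|$ vanish because $m\ge2$. Using \eqref{eq:whitney}, we find
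\[
Z_0'(2)=\sum_A(-1)^{|A|}\big(1+2\ell(A)\big)=4\sum_A(-1)^{|A|}\kappa(A)=4P'(G,1),
\]
and equation \eqref{eq:GZ} ends the proof.
\end{proof}

\noindent For the triangle, $p_{K_3}(k)=(k-1)^2(k+2)$. The value $4$ at $k=2$ counts the Schnyder woods of the hexagonal bipyramid, and the value $2$ at $k=0$ accounts for the single bipolar orientation of $K_3$.

\section{Bipolar orientations and the critical point $Q=1$}\label{sec:one}

{\it In this section all weights are frozen at $Q=1$, as lemma \ref{lem:freeze}(i) permits. The results of the previous section are used only in the last lines of the proof of theorem \ref{thm:hard}.}

\begin{Theorem}\label{thm:hard}
The following problems are $\sP$-complete:
\begin{itemize}
\item[(a)] counting the bipolar orientations of a simple $2$-connected planar graph;
\item[(b)] counting the Schnyder woods of a $4$-connected triangulation.
\end{itemize}
\end{Theorem}

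The proof has three steps. Paragraph \ref{sec:interp} uses the Jordan cell at $Q=1$ to place arbitrary weights on quadrangular faces. Paragraph \ref{sec:wires} assembles such faces into a wire, which acts as an ordinary edge while carrying one bit across that edge. Paragraph \ref{sec:construction} replaces each edge of a triangulated sphere by a wire. The colouring of the sphere then supplies the simple zero at $Q=1$, and the bits count independent sets.

\subsection{Arbitrary weights on quadrangular faces}\label{sec:interp}

A \emph{network} is a simple connected plane graph with at least three vertices, in which some faces bounded by $4$-cycles $(a,b,c,d)$ are marked. Each marked face carries a weight in the rational span of $u_0$, $u_2$ and $u_4$.

\begin{Lemma}\label{lem:interp}
Let $\mathcal W$ be a fixed finite set of such weights. Computing $Z'(1)$ for networks with weights in $\mathcal W$ reduces to problem (a).
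\end{Lemma}

The proof is in appendix \ref{app:interp}. The matrix $X$ has only two distinct eigenvalues at $Q=1$. If it were diagonalizable, the fans would span only a plane. The term linear in $k$ in \eqref{eq:F1} supplies the third direction.

\subsection{Wires}\label{sec:wires}

Consider four terminals $a,b,c,d$, in this cyclic order, where $b$ and $d$ are both joined to $c$. For rational $y$ and $z$, an \emph{element} of type $(y,z)$ consists of one new vertex $p$ joined to $a$, $b$ and $d$. The face $(p,b,c,d)$ is marked and has the weight $1+y\,\delta_{pc}+z\,\delta_{bd}$.

The number of colours available for $p$ is
\[
Q-3+\delta_{ab}+\delta_{ad}+\delta_{bd}(1-\delta_{ab}),
\]
which reduces to $Q-2+\delta_{ab}$ when $b$ and $d$ agree. The colour of $c$ is available if and only if it differs from that of $a$. At $Q=1$, the sum over $p$ thus gives the weight
\begin{equation}\label{eq:element}
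g_{y,z}=-2+\delta_{ab}+\delta_{ad}+y\,(1-\delta_{ac})+(1-z)\,\delta_{bd}\,(1-\delta_{ab}).
\end{equation}

A \emph{wire} is a chain of elements. It has vertices $b=b_0,b_1,\dots,b_r=d$, all joined to $c$, and one element on $(a,b_{j-1},c,b_j)$ for each $j$. It is planar: the path $b_0,p_1,b_1,\dots,p_r,b_r$ has the vertex $a$ on one side and the vertex $c$ on the other. Below, rows and columns of $2\times2$ matrices are labelled by $0$ and $1$.

\begin{Proposition}\label{prop:wire}
For every $M\in GL_2(\mathbb Q)$, there is a wire whose weight on $a,b,c,d$ at $Q=1$ is
\[
(1-\delta_{ac})\,M(\delta_{ab},\delta_{ad}).
\]
\end{Proposition}

\begin{proof}
All our wires begin with two elements of type $(1,1)$.

Suppose first that $a$ and $c$ have the same colour. Then $\delta_{ab_j}=0$ for all $j$, and both initial elements have the constant weight $-2$. The sum over the colour of $b_1$ gives the factor $Q-1$. The weight of the wire vanishes at $Q=1$, as required.

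Suppose now that $a$ and $c$ have different colours, and call $s_j=\delta_{ab_j}$ the \emph{bit} of $b_j$. One colour of $b_j$ has bit $1$, and $Q-2$ colours have bit $0$. At $Q=1$ these multiplicities form the matrix $D=\diag(-1,1)$. By \eqref{eq:element}, the first element has the weight $D(s_0,s_1)$. If a chain has the weight $M(s_0,s_j)$ and an element of type $(y,z)$ is appended, the sum over $b_j$ gives the weight $(MK_{y,z})(s_0,s_{j+1})$, where
\[
K_{y,z}=D\begin{pmatrix}y-2&y-1\\y-1&y\end{pmatrix}+(1-z)\begin{pmatrix}1&0\\0&0\end{pmatrix}
=\begin{pmatrix}3-y-z&1-y\\y-1&y\end{pmatrix}.
\]
In particular,
\[
K_{1,z}=\diag(2-z,1),\qquad K_{1+t,1}=I+tJ,\qquad\text{with}\quad J=\begin{pmatrix}-1&-1\\1&1\end{pmatrix}.
\]
Since $K_{1,3}=D$, the matrices $I+t\,DJD$ are also products of matrices $K_{y,z}$. The matrices $J$ and $DJD$ are nilpotent and have different images. In a basis formed of generators of these images, the two families $I+tJ$ and $I+t\,DJD$ are the upper and lower unitriangular groups, which generate $SL_2(\mathbb Q)$. The matrices $K_{1,z}$ provide all determinants. Therefore $DM$ is a finite product of matrices $K_{y,z}$. The two initial elements have the weight $DK_{1,1}=D$, and appending the elements of this product gives $M$.
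\end{proof}

\subsection{The construction of a hard instance}\label{sec:construction}

It remains to connect three wires inside a triangle. Let its corners be $x_1,x_2,x_3$. A \emph{junction} consists of two new vertices $b$ and $b'$ and the three edges $bx_3$, $bb'$ and $b'x_2$. It has one \emph{port} on each side of the triangle, to which one end of a wire is attached as follows.
\begin{center}
\begin{tabular}{ccccc}
port&side&$(a,c)$&end of the wire&bit\\ \hline
$1$&$x_1x_3$&$(x_1,x_3)$&$b$&$s_1=\delta_{x_1b}$\\
$2$&$x_2x_3$&$(x_2,x_3)$&$b$&$s_2=\delta_{x_2b}$\\
$3$&$x_1x_2$&$(x_1,x_2)$&$b'$&$s_3=\delta_{x_1b'}$
\end{tabular}
\end{center}
In each case, the end of the wire is joined to $c$, as it must be. No crossing is needed: the edge $bx_3$ lies between the wires of ports $1$ and $2$, and the edge $b'x_2$ between those of ports $2$ and $3$.

Give the corners three distinct colours, and let $\Theta_Q(s_1,s_2,s_3)$ be the number of proper colourings of $b$ and $b'$ with the given bits. Its non-zero values are
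\begin{gather*}
\Theta_Q(0,0,0)=(Q-3)^2,\qquad \Theta_Q(0,0,1)=Q-3,\\
\Theta_Q(0,1,0)=\Theta_Q(1,0,0)=Q-2,\qquad \Theta_Q(0,1,1)=1 .
\end{gather*}
At $Q=1$ they become $4$, $-2$, $-1$, $-1$ and $1$. Comparing the eight entries shows that
\begin{equation}\label{eq:theta}
\Theta_1(s_1,s_2,s_3)=\sum_{j\in\{0,1\}}L_1(j,s_1)\,L_2(j,s_2)\,L_3(j,s_3),
\end{equation}
where the matrices
\[
L_1=\begin{pmatrix}1&0\\2&-1\end{pmatrix},\qquad
L_2=\begin{pmatrix}-2&1\\1&0\end{pmatrix},\qquad
L_3=\begin{pmatrix}-1&1\\1&0\end{pmatrix}
\]
are invertible. Up to a change of basis at each port, a junction is thus a single Boolean variable $j$ shared by three wires. For $\mu,\nu\in\{1,2,3\}$, define
\[
M_{\mu\nu}=L_\mu^{-1}\,C\,(L_\nu^{T})^{-1},\qquad\text{with}\quad C=\begin{pmatrix}1&1\\1&0\end{pmatrix}.
\]
Using proposition \ref{prop:wire}, we choose once and for all a wire for each of these nine invertible matrices. Together they involve a finite set $\mathcal W$ of face weights.

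\begin{proof}[{\normalfont\scshape Proof of theorem \ref{thm:hard}}]
Both problems are in $\sP$, since the conditions on an orientation can be checked in polynomial time.

Let $\Gamma$ be a $3$-regular bipartite plane graph, and let $\iota(\Gamma)$ be its number of independent sets. This number is multiplicative over components, so we take $\Gamma$ connected. A $3$-regular bipartite graph has no bridge, and so $\Gamma$ is $2$-connected. Its dual $B$ is then loopless and $2$-connected, and each face of $B$ is a triangle with three distinct corners. By \eqref{eq:GZ}, $P'(B,1)\neq0$.

Order the vertices of $B$, and place a junction in each face, with $x_1<x_2<x_3$. Consider an edge $ac$ of $B$, with $a<c$. It is the side of port $\mu$ in one face and of port $\nu$ in another, and both ports assign the same roles to $a$ and $c$. Delete this edge, and connect the first port to the second by the wire chosen for $M_{\mu\nu}$. When this is done for all edges, the result is a network with weights in $\mathcal W$, of size linear in that of $\Gamma$. It is simple even if $B$ has multiple edges, because no edge of $B$ remains. Let $Z$ be its partition function.

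Sum over the interior vertices of the wires and freeze the resulting weights. By lemma \ref{lem:freeze}(i), this does not change $Z'(1)$. The factors $1-\delta_{ac}$ of proposition \ref{prop:wire} force the colouring of $B$ to be proper. For every such colouring, the sum over the junctions is the same polynomial
\[
Y(Q)=\sum_{s}\ \prod_{\text{junctions}}\Theta_Q\ \prod_{\text{wires}}M_{\mu\nu}.
\]
Here $s$ assigns a bit to each port, and each factor is evaluated on the bits of its own ports. The frozen partition function is therefore $P(B,Q)\,Y(Q)$. Since $P(B,1)=0$, we obtain $Z'(1)=P'(B,1)\,Y(1)$.

Now insert \eqref{eq:theta} in $Y(1)$. This introduces a variable $j_f\in\{0,1\}$ for each face $f$ of $B$, that is, for each vertex of $\Gamma$. The sum over the two bits of a wire gives an entry of $L_\mu M_{\mu\nu}L_\nu^T=C$. Hence
\[
Y(1)=\sum_j\ \prod_{ff'\in E(\Gamma)}C(j_f,j_{f'})=\iota(\Gamma),
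\qquad\text{and}\qquad
\iota(\Gamma)=\frac{Z'(1)}{P'(B,1)} .
\]
An oracle for problem (a) gives the numerator by lemma \ref{lem:interp}. It gives the denominator by \eqref{eq:GZ}, after parallel edges of $B$ are merged. Theorem \ref{thm:XZZ} now implies that (a) is $\sP$-hard.

Finally, let $G$ be an instance of (a) with $m$ edges. An oracle for (b), applied to the $4$-connected triangulations $T_2(G),\dots,T_{m+2}(G)$, gives $m+1$ values of the polynomial $p_G$ of proposition \ref{prop:recip}. Lagrange interpolation yields $p_G(0)$, and hence $\Bip(G)$.
\end{proof}

The two exceptional points of the chromatic line thus disappear after one derivative.

\begin{Corollary}\label{cor:all}
For every fixed rational $Q$, computing $P'(G,Q)$ for planar graphs $G$ is $\sP$-hard.
\end{Corollary}

\begin{proof}
For $Q=1$ and $Q=2$, combine theorem \ref{thm:hard} with equation \eqref{eq:GZ} and theorem \ref{thm:identity}. For any other $Q$, evaluating the Tutte polynomial of a planar graph at $(1-Q,0)$ is $\sP$-hard \cite{Vertigan}. For connected $G$, this value is $\pm P'(G,0)$ if $Q=0$, and $\pm P(G,Q)/Q$ otherwise. It remains to note that $P(G,Q)=P'(G\sqcup K_1,Q)-Q\,P'(G,Q)$.
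\end{proof}

\section{Concluding remarks}

Theorem \ref{thm:hard} answers the question of Felsner and Zickfeld for both structures. It extends at once to Schnyder woods of $3$-connected plane graphs, which include triangulations, and to the $2$-orientations of quadrangulations, which are in bijection with bipolar orientations \cite{FOR}. Three ingredients were needed: \emph{(i)} a height representation that stays non-degenerate where the chromatic polynomial vanishes, \emph{(ii)} the Jordan partner at $Q=2$, which is itself the edge weight of the loop model at $Q=1$, and \emph{(iii)} the Jordan cell at $Q=1$, which makes all quadrangular weights available.

Theorem \ref{thm:identity} can also be read from right to left. Orientations with prescribed outdegrees reduce to perfect matchings of a bipartite graph \cite{FZ}, whose number has a fully polynomial randomized approximation scheme \cite{JSV}. The alternating sum $P'(T,2)$ therefore has such a scheme as well, although it is hard to compute exactly.

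The points $Q=1$ and $Q=2$ are the Beraha numbers $4\cos^2(\pi/r)$ with $r=3$ and $r=4$. These numbers have mostly been studied as limits of chromatic zeros \cite{SalasSokal,Mactabi}. It is natural to ask whether the next integer among them, $Q=3$, also hides a counting problem. Woodall conjectured that the chromatic polynomial of a $5$-connected triangulation has exactly one zero between $2$ and $3$ (see \cite{Jackson}), which would fix its sign just below $3$. Lemma \ref{lem:heights} holds at $q=e^{i\pi/6}$, but the face factors are then no longer absorbed by the edges. We have not found a positive formula for $P'(T,3)$.

\appendix

\section{Proof of the height expansion}\label{app:heights}

This appendix proves lemma \ref{lem:heights} by evaluating one sum in two ways. An \emph{extended height} assigns an integer $h_v$ to each vertex, equal to zero on the outer ones, and a half-integer $h_f$ to each inner face, with $|h_f-h_v|=\frac12$ whenever $v$ lies on $f$. Let $f_1,f_2,f_3$ be the inner faces along the three outer edges, and set $w(\frac12)=q^{-1}$ and $w(-\frac12)=-q$. Writing $l$ and $r$ for the faces on the two sides of an inner edge $uv$, define
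\[
\Sigma=\sum_h\ \prod_v\beta q^{2h_v}\ \prod_fq^{2h_f}\ \prod_{uv}\Big(\delta_{h_l,h_r}\,q^{-2h_l}-\beta^{-1}\delta_{h_u,h_v}\,q^{-2h_u}\Big)\ \prod_{j=1}^3w(h_{f_j}),
\]
where the sum is over extended heights.

\medskip

\noindent\emph{Summing over the faces.} Fix the heights of the vertices. They form a height function. If the inner edge $uv$ is not flat, then $h_l=h_r=\frac12(h_u+h_v)$ and its factor is $q^{-h_u-h_v}$. If it is flat, the identity $q^{\mp1}-\beta^{-1}=\beta^{-1}q^{\mp2}$ shows that its factor is
\[
\beta^{-1}q^{-h_u-h_v}\,w(h_l-h_u)\,w(h_r-h_u).
\]
Each inner face thus receives one factor $w$ from each of its flat edges, the outer edges included, and the sums over the faces decouple. A flat face gives
\[
q^{2m_f}\big(q\,w(\tfrac12)^3+q^{-1}w(-\tfrac12)^3\big)=q^{2m_f}c_0 .
\]
A face with $\eta_f=\pm1$ has $h_f=m_f\pm\frac12$ and gives $q^{2m_f\pm1}w(\pm\frac12)=\pm q^{2m_f}$. So $\Sigma$ is the right-hand side of \eqref{eq:heights}.

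\medskip

\noindent\emph{Summing over the loops.} Expand the product over the edges, and let $A$ be the set of inner edges for which the second term is chosen. In each corner of each inner face, draw a short arc between the vertex and the centre of the face. Four ends of arcs meet at each inner edge. Connect them in pairs, along the edge if it is in $A$, and across it if it is not. This produces disjoint closed loops and three arcs that end on the outer triangle.

These curves cut the disc into regions $\mathcal C$. A \emph{primal} region retracts onto a component of $(V,A)$. A \emph{dual} region retracts onto a component of the graph formed by the inner faces and the duals of the inner edges not in $A$. The heights that contribute are constant on each region and jump by $\pm\frac12$ across each curve. Their weight is
\[
\beta^{N}(-\beta^{-1})^{|A|}\prod_{\mathcal C}q^{2h_{\mathcal C}\,\chi(\mathcal C)}\prod_{j=1}^3w(h_{f_j}),
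\]
where $\chi(\mathcal C)$ is the number of vertices minus the number of edges of the component. It is also one minus the number of holes of $\mathcal C$.

Each closed loop bounds a hole of one region, and is the outer boundary of one region that does not meet the outer triangle. Therefore
\[
\prod_{\mathcal C}q^{2h_{\mathcal C}\,\chi(\mathcal C)}=\prod_{\text{loops}}q^{2(h_{\rm inside}-h_{\rm outside})}\prod_{\mathcal C\text{ on the boundary}}q^{2h_{\mathcal C}} .
\]
The jumps across the closed loops can be chosen independently, and each loop gives $q+q^{-1}=\beta$. The primal regions on the boundary have height $0$. A dual region on the boundary has height $\pm\frac12$. If it meets $t$ of the three outer edges, it gives the factor $q\,w(\frac12)^t+q^{-1}w(-\frac12)^t$. This is $0$ for $t=1$ and $c_0$ for $t=3$.

The set $A$ thus contributes only if a single dual region meets all three outer edges. This happens precisely when the outer vertices lie in three distinct components of $(V,A)$. Let $\kappa_0$ be the number of other components. There is one closed loop around each of them, and one in each of the $|A|-N+\kappa_0$ bounded faces of $(V,A)$. Collecting the powers of $\beta$, we get
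\[
\Sigma=c_0\sum_A(-1)^{|A|}\beta^{2\kappa_0},
\]
the sum being over the sets $A$ that connect no two outer vertices. By inclusion--exclusion, this last sum is $R(T,\beta^2)$. \qed

\section{Interpolation along a Jordan cell}\label{app:interp}

This appendix proves lemma \ref{lem:interp}. Let $\mathcal W=\{w_1,\dots,w_r\}$, and consider a network with $m$ marked faces, $m_j$ of which carry $w_j$. Replace each $w_j$ by
\[
\rho_j\,(u_4+u_2)-\sigma_j\,u_2-\tau_j\,u_0,
\]
with indeterminate coefficients. Then $Z'(1)$ becomes a polynomial $\Phi$, homogeneous of degree $m_j$ in $(\rho_j,\sigma_j,\tau_j)$. The three vectors above form a basis, so it suffices to compute the coefficients of $\Phi$. By homogeneity, we may set $\rho_j=1$.

Choose integers $k_1,\dots,k_r\ge2$, and insert a fan of length $k_j$ in each face that carried $w_j$. This gives a simple connected planar graph $G_{\mathbf k}$. By lemma \ref{lem:freeze}(i) and equation \eqref{eq:F1},
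\[
(-1)^{k_1m_1+\dots+k_rm_r}\,P'(G_{\mathbf k},1)=\Phi\big|_{\rho_j=1,\ \sigma_j=2^{k_j},\ \tau_j=k_j}.
\]
The left-hand side is zero if $G_{\mathbf k}$ is not $2$-connected, and is otherwise given by the oracle through \eqref{eq:GZ}.

Let each $k_j$ range from $2$ to $(m+1)^2+1$. We obtain a linear system for the coefficients of $\Phi$. Its matrix is the $r$-th Kronecker power of the square matrix with entries $k^a2^{bk}$, whose rows are labelled by $k$ and whose columns are labelled by the pairs $0\le a,b\le m$.

This square matrix is invertible. Indeed, any linear combination of the sequences $k^a2^{bk}$ satisfies the recurrence with characteristic polynomial $\prod_{b=0}^m(x-2^b)^{m+1}$, of order $(m+1)^2$. If it vanishes at $(m+1)^2$ consecutive integers, it vanishes at all larger ones. The sequences have distinct orders of growth, so all the coefficients are then zero.

As $r$ is fixed, the graphs $G_{\mathbf k}$, the number of equations and the bit lengths of the entries are all polynomial in the size of the network. The system can thus be solved in polynomial time. \qed

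\end{document}
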